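\documentclass[preprint,pre,aps]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\hs}{\sideset{}{'}\sum}
\begin{document}

\title{Route from Gaussian to universal power fluctuations in a defect model of electroconvection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The power injected into an electroconvecting liquid crystal has been seen to pass from Gaussian statistics to the Bramwell--Holdsworth--Pinton (BHP) form through a hybrid with one exponential and one Gaussian tail. We prove that this sequence occurs in an ideal gas of roll dislocations, whose Coulomb energy measures the deficit in injected power. The logarithms of both tail probabilities are found with exact leading constants, down to probabilities $e^{-o(\nu)}$, where $\nu$ is the effective number of defects. Near the BHP limit the negative tail is universal out to $o(\nu)$ standard deviations. The positive tail is universal only over a range logarithmic in $\nu$, and then turns Gaussian along an explicit crossover function. A wall that pins the rolls brings on the non-Gaussian statistics at smaller $\nu$.
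\end{abstract}
\maketitle

A global quantity in a driven system collects contributions from very many degrees of freedom, yet its probability density function (PDF) need not be Gaussian. The power consumed by a confined turbulent flow has a skewed PDF with an exponential negative tail \cite{labbe}. Bramwell, Holdsworth and Pinton noticed that this PDF resembles that of the magnetization of the two-dimensional XY model at low temperature \cite{bhp}. The BHP law, usually approximated by a generalized Fisher--Tippett--Gumbel curve, has since been proposed as a universal form \cite{bram00,bram01}. Such a proposal raises the question of how the form is reached as the driving grows.

T\'oth-Katona and Gleeson followed this approach in electrohydrodynamic convection (EHC) \cite{tkg}. In a confined cell the PDF of the injected power was Gaussian at low stress. While the pattern was still in defect turbulence, the negative tail became exponential and the positive tail stayed Gaussian. Only later did the positive tail steepen toward the universal curve. An unconfined cell needed far more stress to reach that curve. These authors knew of no theory for the sequence.

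The established interpolations between the Gaussian and BHP laws vary a correlation length or a spectrum of independent modes \cite{portelli,bertin}. The fluctuating quantity is then minus a centered sum of squared Gaussian amplitudes. For any fixed spectrum its cumulant generating function is $o(s^2)$ as $s\to+\infty$, so its positive tail is lighter than every Gaussian. A separate literature treats the energy of $N$ randomly placed point vortices. Its limiting law at large, nonfluctuating $N$ is known \cite{oneil,esler}, as are limits of its exponential moments at fixed argument $s$ \cite{grotto}. For one sign of charge, Wang and Zhao recently showed that the logarithm of these moments grows as $s\ln s$, up to constant factors \cite{wang}. Those results do not determine the tails when the deviation grows with $N$, nor do they include a fluctuating $N$.

In this Letter we relate the power in EHC to such a vortex energy and determine both of its tails. The hybrid emerges from a competition between fluctuations in the number of defects and in their arrangement. Its description requires the exponential moments through the term linear in $s$, for $s$ growing almost as fast as $N$, and we prove the necessary estimate.

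Our starting point is the amplitude equation for the rolls \cite{boden}, in a cell that is a periodic square after the usual rescaling of lengths. We allow stirring by any incompressible flow ${\bf u}$ and any real phase forcing $\omega(x,t)$:
\begin{equation}
\partial_tA+{\bf u}\cdot\nabla A=A+\nabla^2A-|A|^2A+i\omega A .
\end{equation}
To leading order the injected power $P$ exceeds its conductive value by a positive multiple of $\int|A|^2$ \cite{nusselt}. It therefore falls below that of perfect rolls in proportion to $D=\int(1-|A|^2)$. Multiplying the equation by $A^*$, integrating and taking the real part removes ${\bf u}$ and $\omega$, and gives
\begin{equation}
D+\tfrac12\dot D=\int\left[|\nabla A|^2+(1-|A|^2)^2\right].
\label{balance}
\end{equation}
Thus the power deficit follows the elastic energy of the pattern. Three hypotheses turn this identity into a statistical model.

The first is that the pattern is quasistatic, with fixed mean wave vector. We drop $\dot D$ and replace the right side of Eq.~(\ref{balance}) by the renormalized energy \cite{bbh} of $N=2n$ point dislocations, $n$ of each charge $q_i=\pm1$:
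\begin{equation}
D=2(\mu N+H),\qquad H=\sum_{i<j}q_iq_j\,g(x_i-x_j),\qquad g(x)=\sum_{k\ne0}\frac{e^{ik\cdot x}}{k^2}.
\end{equation}
Here the cell has been mapped to a torus of side $2\pi$, and $k\in\mathbb Z^2$. For cell size $L$ and core size $\xi$, the self-energy is $\mu=\pi\ln(L/\xi)+O(1)$.

The second is that, given $N$, the positions are independent and uniform. This is suggested by the finding that the power fluctuations in defect turbulence come from spatially uncorrelated dislocations \cite{persist}.

The third concerns the number. Put
\[
\bar N=\av N,\qquad \nu=\bar N^2/{\rm Var}\,N,\qquad \zeta=\sqrt\nu\,(1-N/\bar N).
\]
We take $\nu\to\infty$ with $\nu=O(\bar N)$, and assume
\begin{equation}
\ln\av{e^{\theta\zeta}}\sim\theta^2/2\qquad\text{whenever }0<|\theta|\ll\sqrt\nu .
\label{number}
\end{equation}
Throughout, $\sim$ means that the ratio tends to one and $\ll$ that it tends to zero. Equation~(\ref{number}) holds for a Poisson number of pairs ($\nu=\bar N/2$) and for a Poisson number of equal bursts of pairs. It also holds for the squared Poisson law of defect turbulence \cite{gil} ($\nu\sim\bar N$).

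Since $g$ has zero mean, $P-\av P$ is a positive multiple of
\begin{equation}
W=\frac{\av D-D}{2\bar N}=B_N+(\mu-B_N)\frac{\zeta}{\sqrt\nu},\qquad B_N=-\frac HN ,
\label{W}
\end{equation}
with $B_0=0$. We compare it with the BHP variable \cite{bram01},
\begin{equation}
B=\hs_k\frac{1-E_k}{k^2},\qquad
\psi(s)=\ln\av{e^{sB}}=\hs_k\left[\frac s{k^2}-\ln\Big(1+\frac s{k^2}\Big)\right].
\end{equation}
The $E_k$ are independent unit exponential variables, and the prime retains one vector from each pair $\pm k\neq0$. The variance of $B$ is $v=\sum'k^{-4}=3.013$, and its third cumulant is $-2\sum'k^{-6}=-4.659$. We also need Sierpi\'nski's constant $2c_0$, defined by $\sum_{0<|k|\le R}k^{-2}=\pi\ln R^2+2c_0+o(1)$; numerically $c_0=1.2925$.

The shape of the PDF turns out to depend on the single parameter
\begin{equation}
\tau=\frac m{\sqrt\nu},\qquad m=\mu-\frac\pi2\ln\nu .
\end{equation}
When $\nu\propto\bar N$, $m$ is $\pi$ times the logarithm of the defect spacing in core units, up to a constant. The terms of $H$ are uncorrelated, so that
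\[
\sigma^2\equiv{\rm Var}\,W=\mu^2/\nu+v\av{N(N-1)}/\bar N^2\sim v+\tau^2 .
\]

\medskip\noindent\textbf{Theorem.} {\it Let $\nu\to\infty$, with $m\ge0$ varying arbitrarily.

(i) With $Z$ a standard Gaussian variable independent of $B$,
\[
\sup_w|\Prob(W\le w)-\Prob(B+\tau Z\le w)|\to0 .
\]

(ii) For $w>0$ define
\begin{align}
I_-(w)&=\begin{cases}w^2/2\tau^2,&w\le\tau^2,\\ w-\tau^2/2,&w\ge\tau^2,\end{cases}\label{Im}\\
I_+(w)&=\tfrac12(\pi s+\tau^2s^2),\quad\text{where }s>0\text{ solves }\ w=c_0+\tfrac\pi2\ln s+\tau^2s .\label{Ip}
\end{align}
For either sign, and for every sequence $w$ with $1\ll I_\pm(w)\ll\nu$,
\[
\ln\Prob(\pm W>w)\sim-I_\pm(w).
\]}

Before proving this, we follow the PDF as $\tau$ decreases, which is what happens when the stress produces more defects at a slowly varying $m$. We use the standardized power $x=W/\sigma=(P-\av P)/\sigma_P$.

For $\tau\gg1$ the body of the PDF is Gaussian. Equation~(\ref{Ip}) gives $I_+\sim x^2/2$, so the positive tail continues the same Gaussian throughout the range of the theorem. The negative tail does so only as far as $x=-\tau$. Beyond that point, which lies in the range when $\tau^2\ll\nu$, it is exponential, with $I_-\sim\tau|x|-\tau^2/2$. This is a hybrid of the kind reported in Ref.~\cite{tkg}. Its exponential part advances toward the center as $\tau$ falls.

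For $\tau$ of order one the body is skewed, the limit law having skewness $-4.659/\sigma^3$. The negative tail is exponential, $I_-\sim\sigma|x|$. The far positive tail is still Gaussian, but with the reduced variance $\tau^2/\sigma^2$.

For $\tau\ll1$ the body is exactly BHP in the limit, with skewness $-0.891$. The negative tail has the BHP form \cite{bram01}, $I_-\sim\sqrt v\,|x|=1.736\,|x|$, over the whole range $1\ll|x|\ll\nu$. The positive tail of the BHP law has the exponent $I_B=\frac\pi2e^{2(w-c_0)/\pi}$ \cite{bram01}. Setting $z=\tau^2s$ in Eq.~(\ref{Ip}) yields the crossover function
\begin{equation}
\frac{I_+}{I_B}=\Big(1+\frac z\pi\Big)e^{-2z/\pi},\qquad
z+\frac\pi2\ln z=w-w_c,\qquad w_c=c_0+\pi\ln\frac1\tau .
\label{cross}
\end{equation}
Hence the positive tail is universal if and only if $w-w_c\to-\infty$. For $w-w_c\to+\infty$ it is Gaussian, $I_+\sim(w-w_c)^2/2\tau^2$. The crossover lies within the range of the theorem for a dilute gas, $m\gg1$, and is located at
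\begin{equation}
x_c=w_c/\sqrt v=0.745+0.905\,\ln(\nu/m^2).
\label{xc}
\end{equation}
A tenfold increase in $\nu/m^2$ thus extends the universal part of the positive tail by only about two standard deviations.

We now turn to the proof, which rests on two lemmas at fixed $N$. Integrals over the torus are normalized to unit area, and $C,c$ denote positive constants.

\medskip\noindent\textbf{Lemma 1.} {\it There is an absolute $C$ such that, for every even $N\ge2$ and $0<\beta=s/N\le1/4\pi$,}
\begin{equation}
\left|\ln\av{e^{sB_N}}-\psi(s)\right|\le C\,s\,\beta\ln^2(1/\beta).
\label{DH}
\end{equation}

This is a Debye--H\"uckel law with an error uniform in $N$; for such laws in other settings see Ref.~\cite{dh}. We combine three classical devices: the sine-Gordon representation with its Gaussian bound \cite{frohlich}, Lindeberg's method of replacing terms one at a time, and Onsager's smearing of charges \cite{onsager}.

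{\it Proof.} Put $M^2=N/\beta$ and write $g=G+U-M^{-2}$, where
\[
G(x)=\sum_{k\ne0}G_ke^{ik\cdot x},\qquad G_k=\frac{M^2}{k^2(k^2+M^2)},
\]
\[
U(x)=\sum_k\frac{e^{ik\cdot x}}{k^2+M^2}=2\pi\sum_{\ell\in\mathbb Z^2}K_0(M|x+2\pi\ell|).
\]
Let $H_G$ and $H_U$ be the energies with these kernels. Neutrality gives $\sum_{i<j}q_iq_j=-N/2$, so $H\ge H_G+H_U$. Define $\psi_G$ as $\psi$ with $G_k$ in place of $1/k^2$.

We first show that, for $\beta\le\beta'\le2\beta$,
\begin{equation}
\left|\ln\av{e^{-\beta'H_G}}-\psi_G(N\beta')\right|\le CN\beta^2\ln^2(1/\beta).
\label{smooth}
\end{equation}
Let $\phi$ be the centered Gaussian field with covariance $\beta'G$, so that $\int\phi=0$. Set $f=|\int e^{i\phi}|^2$ and $h=\exp(-\int\phi^2)$. Gaussian integration gives
\[
\av{e^{-\beta'H_G}}=e^{n\beta'G(0)}\av{f^n}_\phi,\qquad
e^{\psi_G(N\beta')}=e^{n\beta'G(0)}\av{h^n}_\phi .
\]
We replace the factors $f$ by $h$ in turn. At step $j=0,\dots,n-1$ the average is multiplied by $[h]_j/[f]_j$, where $[\,\cdot\,]_j$ is the average with the nonnegative weight $f^{n-j-1}h^j$.

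The factor $h^j$ changes the covariance to $C_j$, with Fourier coefficients $\beta'G_k/(1+2j\beta'G_k)$. Splitting the sum at $|k|=M$ and using $1+2j\beta'\ge\beta(1+2j)$, we find
\begin{equation}
\sigma_j^2\equiv C_j(0)=\sum_{k\ne0}\frac{\beta'}{k^2+k^4/M^2+2j\beta'}\le C\beta\ln\frac{N}{(1+2j)\beta^2}.
\label{sj}
\end{equation}
Writing out $f^{n-j-1}$ produces a gas of $n-j-1$ pairs with interaction $C_j$ and a positive Boltzmann weight. Let $V(x)=\sum_iq_iC_j(x-x_i)$ be its potential. For real $t$,
\[
[e^{t\phi(x)}]_j=e^{t^2\sigma_j^2/2}\av{e^{itV(x)}}_{\rm gas}\le e^{t^2\sigma_j^2/2}.
\]
The limit $t\to0$ gives $[\phi(x)^2]_j\le\sigma_j^2$, and $t=\pm1/\sigma_j$ gives $[\phi(x)^4]_j\le40\sigma_j^4$.

Both $f=\iint\cos[\phi(x)-\phi(x')]$ and $h$ equal $1-\int\phi^2$ plus a remainder between $0$ and $\int\phi^4$. Thus $|[f]_j-[h]_j|\le40\sigma_j^4$. Moreover,
\[
[f]_j=\Big\langle\iint e^{-\sigma_j^2+C_j(x-x')-V(x)+V(x')}\,dx\,dx'\Big\rangle_{\rm gas}.
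\]
Since $\int C_j=0$, Jensen's inequality gives $[f]_j\ge e^{-\sigma_j^2}$. It also gives $[h]_j\ge e^{-\sigma_j^2}$, and both averages are at most one. Therefore
\[
\big|\ln([h]_j/[f]_j)\big|\le\min\big(\sigma_j^2,\,40\sigma_j^4e^{\sigma_j^2}\big)\le C\sigma_j^4 .
\]
Summing with Eq.~(\ref{sj}) and $\sum_{j<n}\ln^2[N/(1+2j)]\le CN$ proves Eq.~(\ref{smooth}).

Next we control the short-range part. Let $d_{ij}$ be the distance between defects, and put $r_i=\min(1,\frac12\min_{j\ne i}d_{ij})$. Spread charge $i$ uniformly on the circle of radius $r_i$ about $x_i$, and divide it by the Bessel function $I_0(Mr_i)$. The discs do not overlap, so the mean value property of the Yukawa equation leaves every pair interaction unchanged. The interaction of circle $i$ with itself, periodic images included, is at most $2\pi K_0(Mr_i)/I_0(Mr_i)+Ce^{-M}$. As $U$ is positive definite and $I_0\ge1$,
\[
-\frac{H_U}{2\pi}\le\frac12\sum_iK_0(Mr_i)+CNe^{-M}\le\frac12\sum_i(t_i+t_i')+CNe^{-M}.
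\]
Here $t_i$ and $t_i'$ are the maxima of $K_0(Md_{ij}/2)$ over $j<i$ and over $j>i$, an empty maximum being zero.

The function $e^{K_0(|x|)}-1$ is integrable over the plane. Consequently the average of $e^{t_i}$ over $x_i$ is at most $1+CN/M^2$, whatever the earlier positions. Integrating over the positions from last to first gives $\av{e^{\sum t_i}}\le e^{CN^2/M^2}$, and the reverse order gives the same bound for $t'_i$. By the Schwarz inequality and $N^2/M^2=s$,
\begin{equation}
\ln\av{e^{-H_U/2\pi}}\le Cs .
\label{short}
\end{equation}

For the upper bound in Eq.~(\ref{DH}), apply H\"older's inequality with exponents $p=1/(1-2\pi\beta)\le2$ and $1/2\pi\beta$. Equations (\ref{smooth}) and (\ref{short}), with $\psi_G\le\psi$, give
\[
\ln\av{e^{-\beta H}}\le\psi(ps)/p+Cs\beta\ln^2(1/\beta).
\]
Since $\psi''(s)\le C/(1+s)$, we have $s\psi'(s)-\psi(s)\le Cs$. Hence $\psi(ps)/p\le\psi(s)+Cs\beta$, as required.

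For the lower bound, note that $(1+k^2/M^2)^{-1/2}$ is a mixture of Gaussians in $k$, and so is the characteristic function of a random displacement. Displace all defects independently in this way. Their positions remain independent and uniform, and the average of $H$ over the displacements is $H_G$. Jensen's inequality then gives $\av{e^{-\beta H}}\ge\av{e^{-\beta H_G}}$. Finally,
\[
\psi(s)-\psi_G(s)\le\hs_k\frac{s^2}{(k^2+s)(k^2+M^2)}\le Cs\beta^2\ln(1/\beta),
\]
and Eq.~(\ref{smooth}) completes the proof. $\square$

\medskip\noindent\textbf{Lemma 2.} {\it For $1\ll s\ll N$ and $1\ll w\ll N$,}
\begin{align}
\ln\Prob\big(B_N>c_0+\tfrac\pi2\ln s\big)&\sim-\pi s/2,\label{pos}\\
\ln\Prob(B_N<-w)&\sim-w .\label{neg}
\end{align}

{\it Proof.} Comparison with an integral gives $\sum_{0<|k|\le R}(k^2+s)^{-1}=\pi\ln(1+R^2/s)+O(s^{-1/2})$. Hence $\psi'(s)=c_0+\frac\pi2\ln s+o(1)$. With $X=B_N-c_0-\frac\pi2\ln s$, Lemma 1 now shows that for every fixed $\lambda>0$
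\[
s^{-1}\ln\av{e^{\lambda sX}}\to\tfrac\pi2(\lambda\ln\lambda-\lambda).
\]
Chebyshev's inequality at $\lambda=1$ is the upper bound in Eq.~(\ref{pos}). The limit is differentiable, so under the weight $e^{\lambda sX}$ the variable $X$ concentrates at $\frac\pi2\ln\lambda$. Removing the weight for $\lambda>1$ gives $\Prob(X>0)\ge e^{-\pi\lambda s/2-o(s)}$. Letting $\lambda\downarrow1$ proves Eq.~(\ref{pos}).

For Eq.~(\ref{neg}), fix $R\ge1$ and let $\gamma$ be the part of $g$ with $|k|>R$. Then $-B_N=Y_R+H_\gamma/N$, where
\[
Y_R=\hs_{|k|\le R}\frac{|\rho_k|^2/N-1}{k^2},\qquad\rho_k=\sum_iq_ie^{ik\cdot x_i}.
\]
Group the defects by their labels into $n$ neutral pairs. The vector $(\rho_k)$ is a sum of $n$ independent, identically distributed, bounded and centered terms. Divided by $\sqrt N$, it has the covariance of independent standard complex Gaussians. For such a sum and $1\ll w\ll N$, the vector $(\rho_k)/\sqrt{Nw}$ obeys the large deviation principle with speed $w$ and the Gaussian rate $\sum'|z_k|^2$ (Ref.~\cite{dz}, Theorem 3.7.1). The smallest $k^2$ is one, so $\ln\Prob(Y_R>\lambda w)\sim-\lambda w$ for every $\lambda>0$. It therefore suffices to show that, for each $0<\eta<1/2$ and a suitable fixed $R$, eventually
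\begin{equation}
\Prob(|H_\gamma|>\eta wN)\le e^{-2w}.
\label{rem}
\end{equation}

Put $\delta=(\int\gamma^2)^{1/2}$, which tends to zero as $R$ grows; we take $\delta\le1$. Since $g(x)=-2\pi\ln|x|+O(1)$ near the origin, $\int e^{|\gamma|/2\pi}$ is finite. With $\gamma_{ij}=\gamma(x_i-x_j)$, consider the conditions
\begin{equation}
\max_i\sum_{j\ne i}|\gamma_{ij}|\le2\delta N,\qquad
\sum_{{\rm pairs}\ (i,j)}|\gamma_{ij}|\le N,\qquad
\max_i\sum_{j\ne i}\gamma_{ij}^2\le\delta wN ,
\label{good}
\end{equation}
where the middle sum runs over the $n$ chosen pairs. Each sum has independent terms, after conditioning on $x_i$ in the first and third. By Chernoff's bound the first two conditions fail with probability at most $(N+1)e^{-cN}$, with $c$ depending on $R$.

For the third, set $\Lambda=\sqrt{wN}$. Some $|\gamma_{ij}|$ exceeds $\Lambda$ with probability at most $CN^2e^{-\Lambda/2\pi}$. Where $|\gamma|\le\Lambda$ we have $e^{\gamma^2/4\pi\Lambda}\le1+\gamma^2e^{|\gamma|/4\pi}/4\pi\Lambda$, and the right side has mean at most $1+C/\Lambda$. The remaining probability of failure is thus at most $N\exp(-\delta\Lambda/4\pi+C\Lambda/w)$. Because $\Lambda\gg w+\ln N$, Eq.~(\ref{good}) eventually fails with probability below $e^{-3w}$.

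Now exchange the two positions within each pair $l$ at random, according to independent fair signs $\epsilon_l$. This preserves both the distribution and the conditions (\ref{good}). Under those conditions
\[
H_\gamma/N=\tfrac12\sum_{l\ne l'}Q_{ll'}\epsilon_l\epsilon_{l'}+r,\qquad|r|\le1,
\]
where $NQ_{ll'}$ is the sum of the four signed interactions between pairs $l$ and $l'$. The row sums give $\|Q\|\le4\delta$, and also ${\rm tr}\,Q^2\le4\delta w$. For a symmetric matrix with zero diagonal, the Hanson--Wright inequality \cite{hw} states that
\[
\Prob(|\epsilon^TQ\epsilon|>u)\le2\exp\big[-c\min(u^2/{\rm tr}\,Q^2,\ u/\|Q\|)\big],
\]
with an absolute $c$. For $u=\eta w$ this is at most $2e^{-c\eta^2w/4\delta}$. Choosing $R$ so that $\delta$ is small enough proves Eq.~(\ref{rem}). $\square$

\medskip{\it Proof of the theorem.} The variables $B_N$ have variance at most $v$, and by Lemma 1 their Laplace transforms converge to that of $B$ for all $s>0$. So $B_N\to B$ in distribution as $N\to\infty$. By Eq.~(\ref{number}), $\zeta\to Z$ in distribution. Since $\zeta$ depends only on $N$, and $N\to\infty$ in probability, the two limits are independent. Also $\mu/\sqrt\nu-\tau\to0$, so $W-B_N-\tau\zeta\to0$ in probability. Pass to a subsequence on which $\tau$ converges, or on which $\tau\to\infty$, and in the latter case divide by $\tau$. The limiting distribution function is continuous, so convergence is uniform. This proves (i).

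For (ii), write $I=I_\pm(w)$, and measure each source of fluctuation by its cost in probability. For the number, let $a=\frac12\max(\pm\zeta,0)^2$. For the arrangement, let $b=\frac\pi2e^{2(B_N-c_0)/\pi}$ for the upper sign and $b=\max(-B_N,0)$ for the lower.

Equation (\ref{number}) and the G\"artner--Ellis theorem \cite{dz} give $\ln\Prob(\pm\zeta>u)\sim-u^2/2$ for $1\ll u\ll\sqrt\nu$. We may therefore work on the event ${\cal E}=\{|\zeta|\le(I\nu)^{1/4}\}$, whose complement has probability $e^{-\sqrt{I\nu}(1/2+o(1))}$, negligible on the scale $I$. On ${\cal E}$ we have $N/\bar N\to1$. With Lemma 2, for every fixed $\alpha>0$,
\begin{equation}
\ln\Prob(a\ge\alpha I)\sim-\alpha I,\qquad\ln\Prob(b\ge\alpha I\mid N)\sim-\alpha I .
\label{cost}
\end{equation}
The second relation is uniform on ${\cal E}$, because Lemma 2 holds along every sequence.

Introduce
\[
F_+(a,b)=\tau\sqrt{2a}+c_0+\tfrac\pi2\ln(2b/\pi),\qquad F_-(a,b)=\tau\sqrt{2a}+b .
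\]
Equations (\ref{Im}) and (\ref{Ip}) say precisely that $w=\max_{a+b=I}F_\pm(a,b)$. For $F_+$ the maximum is at $a=\tau^2s^2/2$, $b=\pi s/2$. For $F_-$ it is at $a=\min(I,\tau^2/2)$. Put $\Delta_+=1$ and $\Delta_-=I$. We claim that on ${\cal E}$, for fixed $\alpha,\alpha'>0$,
\begin{equation}
\begin{aligned}
a\le\alpha I,\ b\le\alpha'I&\ \Longrightarrow\ \pm W\le F_\pm(\alpha I,\alpha'I)+o(\Delta_\pm),\\
a\ge\alpha I,\ b\ge\alpha'I&\ \Longrightarrow\ \pm W\ge F_\pm(\alpha I,\alpha'I)-o(\Delta_\pm).
\end{aligned}
\label{corner}
\end{equation}
For the lower sign this follows at once from $W=[\tau+o(1)]\zeta+[1+o(1)]B_N$. For the upper sign, Eq.~(\ref{W}) is increasing in $B_N$ on ${\cal E}$. At the value $B_*$ for which $b=\alpha'I$,
\[
\mu-B_*=m+\tfrac\pi2\ln(\nu/I)+O(1)>0,
\]
so there it is also increasing in $\zeta$. At $B_N=B_*$ and $\zeta=\sqrt{2\alpha I}$ it differs from $F_+(\alpha I,\alpha'I)$ by $O[\sqrt{I/\nu}\,\ln(\nu/I)]=o(1)$. This proves the claim, and shows why $m$ rather than $\mu$ enters $\tau$.

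Fix a small $\eta>0$. Raising $\alpha'\le2$ by $\eta$ raises $F_\pm$ by at least $c\eta\Delta_\pm$, which dominates the errors in Eq.~(\ref{corner}). Suppose that $a+b\le(1-3\eta)I$. Round $a/I$ and $b/I$ up to positive multiples $\alpha,\alpha'$ of $\eta$. Then $\pm W<F_\pm(\alpha I,(\alpha'+\eta)I)\le w$ on ${\cal E}$. Hence $\pm W>w$ forces $a+b>(1-3\eta)I$. Rounding down covers this event by finitely many events $\{a\ge\alpha I,\ b\ge\alpha'I\}$ with $\alpha+\alpha'\ge1-5\eta$. By Eq.~(\ref{cost}), conditioning on $N$,
\[
\Prob(\pm W>w)\le e^{-[1-5\eta-o(1)]I}.
\]
Conversely, round the maximizing pair $(a/I,b/I)$ up to positive multiples $\alpha,\alpha'$ of $\eta$. On ${\cal E}$, the conditions $a\ge\alpha I$ and $b\ge(\alpha'+\eta)I$ imply $\pm W>w$. By Eq.~(\ref{cost}) they hold together with probability at least $e^{-[1+3\eta+o(1)]I}$. Letting $\eta\to0$ proves (ii). $\square$

\medskip
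Confinement enters the model through the boundary condition on the phase of the rolls. Let the cell $\Omega$ be a rectangle or a smooth simply connected domain, scaled to unit area. We model an unconfined edge by leaving the phase free. Then $g$ becomes $4\pi^2$ times the Dirichlet Green function, and the charges are taken to have independent fair signs. We model a confining wall by pinning the phase. Then $g$ becomes $4\pi^2$ times the zero-mean Neumann Green function, and the gas is neutral. In both cases each defect also has a square-integrable image energy, whose mean we absorb in $\mu$.

\medskip\noindent\textbf{Proposition.} {\it Part (i) of the theorem holds in either cell with $B$ replaced by
\[
B_\Omega=2\pi^2\sum_j\frac{1-Z_j^2}{\lambda_j},\qquad v_\Omega={\rm Var}\,B_\Omega=8\pi^4\sum_j\lambda_j^{-2}.
\]
Here the $Z_j$ are independent standard Gaussians, and the $\lambda_j$ are the nonzero eigenvalues of $-\nabla^2$ with the corresponding boundary condition. For every such shape, $v_\Omega^{\rm pinned}>v_\Omega^{\rm free}$.}

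{\it Proof.} Spectral formulas of this kind are known for vortices \cite{oneil,esler}. They follow from the limit theorem for degenerate pair sums (Ref.~\cite{serfling}, Sec.~5.5.2). That theorem concerns $n$ independent, identically distributed units and a square-integrable symmetric kernel with zero mean in each argument and eigenvalues $\kappa_j$. It states that the sum over pairs, divided by $n$, tends in distribution to $\frac12\sum_j\kappa_j(Z_j^2-1)$.

For the free edge the units are single signed defects, and $\kappa_j=4\pi^2/\lambda_j$. For the pinned wall they are the $N/2$ neutral pairs, and $\kappa_j=8\pi^2/\lambda_j$. The interactions within pairs and the centered image energies contribute $O(N^{-1/2})$ to $B_N$. Thus $B_N\to B_\Omega$ in both cases, and the proof of (i) applies unchanged. Finally, the $j$th nonzero Neumann eigenvalue is strictly smaller than the $j$th Dirichlet eigenvalue, for every $j$ \cite{filonov}. $\square$

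\medskip
The non-Gaussian part carries most of the variance once $\nu>m^2/v_\Omega$, so pinning lowers the threshold. The cells of Ref.~\cite{tkg} were a confined disc and an unconfined square, and we evaluate these shapes neglecting anisotropy. The power series of $J_\ell'$ shows that the inverse fourth powers of its positive zeros sum to $(\ell^2+8\ell+8)/[16\ell^2(\ell+1)^2(\ell+2)]$ for $\ell\ge1$, and to $1/192$ for $\ell=0$. Counting each $\ell\ge1$ twice,
\[
v^{\rm pinned}_{\rm disc}=8\pi^2\Big(\frac{5\pi^2}{48}-\frac{155}{192}\Big)=17.4,\qquad
v^{\rm free}_{\rm square}=8\sum_{i,j\ge1}\frac1{(i^2+j^2)^2}=3.40 .
\]
At equal $m$, the confined cell needs about five times fewer effective defects.

Several conclusions follow. First, the BHP law can arise in injected power without a critical point or any correlation between defect positions. The long-range strain field of the dislocations supplies the $1/k^2$ spectrum, and the power balance (\ref{balance}) supplies the negative sign of the skewness.

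Second, the two tails evolve differently because they are produced differently. A large drop in power comes from a separation of charge on the scale of the cell, at a cost linear in the drop. A large rise requires the charges to screen each other on ever smaller scales, at a cost exponential in the rise. Having fewer defects soon becomes cheaper, and that process is Gaussian. Equations (\ref{Im}), (\ref{Ip}) and (\ref{cross}) make this competition quantitative. Since $\tau$ can be obtained from $\mu$ and a count of defects, they can be tested without fitting the PDF.

Last, these are asymptotic theorems about a model, and we have not fitted them to data. The three hypotheses and the pinning condition are assumed, not derived from the equations of the nematic. The tails are proved only for the periodic cell. In a bounded cell the limit law depends on the shape; its skewness is $-1.51$ for the free square, against measured plateaus near $-1$ \cite{tkg}. For Poisson pairs with $m\approx10$, the crossover $\tau^2=v$ falls near $\bar N=70$, whereas hundreds of defects were reported in defect turbulence \cite{persist}. A Gaussian PDF at such numbers would call for creation in bursts, $\nu\ll\bar N$, or for screening, which the model omits. The dynamic scattering regimes, including the two-sided heavy tails found at the highest stresses, lie outside the amplitude description and remain unexplained.

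\end{document}
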